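\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the van Kampen theorem\\ for the Chekanov-Eliashberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sivek showed that cutting a simple Legendrian front along vertical lines
presents its Chekanov-Eliashberg algebra as a pushout. We give a short proof
by moving a vertical line across the front and recording the half-disks which
end on it in a matrix $W$. A one-line computation shows that the equation
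$\partial W=W^{2}$ survives each crossing. This yields all the differential
graded algebras and morphisms in the theorem at once, for pieces with one
border or two. The identity $\partial^{2}=0$ for closed fronts is obtained
along the way.
\end{abstract}

\section{Introduction}

\subsection{The van Kampen theorem for Legendrian fronts}

A Legendrian knot in $(\mathbb{R}^{3},\ker(dz-y\,dx))$ is determined by its
front $K$, the image of the knot in the $xz$-plane. Chekanov \cite{Chekanov}
and Eliashberg \cite{Eliashberg} attached to such a knot a differential graded
algebra (DGA), and Ng \cite{Ng} showed how to read this algebra $Ch(K)$ from
the front. If the front is \emph{simple}, meaning that a planar isotopy can
bring its right cusps onto one vertical line, then the differential counts
embedded disks.

Sivek \cite{Sivek} made this construction local. Suppose that a vertical line
meets a simple front $K$ in $n$ points and separates it into halves $K^{A}$
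and $K^{D}$. He assigned algebras $I_{n}$, $A(K^{A})$ and $D(K^{D})$ to the
line and the halves, defined maps $w$ and $w'$ by counting half-disks, and
proved the following.

\begin{thm*}[Sivek]
The four algebras in the square
\[
\xymatrix{I_{n}\ar[r]\ar[d]_{w} & D(K^{D})\ar[d]^{w'}\\
A(K^{A})\ar[r] & Ch(K)}
\]
are DGAs, the four maps are DGA morphisms, and the square is a pushout of DGAs.
\end{thm*}

The work lies in the first two assertions. The proof in \cite{Sivek} uses
Chekanov's method of gluing two disks and cutting their union in a second way.
That method is applied to $Ch(K)$, to $w$, and to $D(K^{D})$, with new
configurations each time. The gradings and the map $w'$ are treated
separately, and the arguments are then adapted to pieces with two borders. The
recent account in \cite{Wlodek} also rests on gluing and cutting disks. Su
\cite{Su} extends the theory to arbitrary fronts by embedding each piece in a
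closed front, and so builds on the DGA of a closed link. Harper and Sullivan
\cite{HarperSullivan} use gradient flow trees to obtain a pushout square,
which may differ from the one above.

Our proof replaces these arguments by one induction from left to right. The
half-disks ending on a vertical line form a triangular matrix $W$. When the
line passes a cusp, $W$ gains a $2\times2$ summand or is cut down to two
diagonal blocks. When it passes a crossing, $W$ becomes $UWU+\partial U$ for
an elementary matrix $U$. Each operation preserves $\partial W=W^{2}$. The
entries of this equation next to the diagonal say that $\partial^{2}=0$, and
the whole equation says that $w$ is a chain map. We never pair up disks, and
we assume no theorem about $Ch(K)$.

Such matrices have a history. The closest precedent is the theory of Morse
complex sequences, proposed by Pushkar and developed by Henry \cite{Henry}.
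Given an augmentation of $Ch(K)$, Henry and Rutherford
\cite[Lemma 3.3]{HenryRutherford} identify the entries of the associated
complexes with counts of augmented half-disks. The change of basis at a
crossing also appears in \cite[Section 7.1.2]{NRSSZ}, and related recursions
compute differentials for positive braids in \cite{Kalman,GaoShenWeng}.
Rutherford and Sullivan \cite{RutherfordSullivan} check $\partial^{2}=0$ by
matrix identities for their cellular DGA, which has different generators. What
we add is to run the recursion over the free algebra itself, before it is
known to be a DGA, and to use it as the whole proof. The term $\partial U$
makes this possible at crossings, and condition (4) of Definition
\ref{def:disk} disposes of right cusps.

We recall the definitions next. Section \ref{sec:proof} proves the theorem in
its general form \cite[Theorem 2.20]{Sivek}, for a front cut along several
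lines.

\subsection{The algebra of a piece of a front}

All algebras are associative and unital over $\mathbb{F}=\mathbb{Z}/2\mathbb{Z}$,
and graded by a cyclic group $\Gamma=\mathbb{Z}/m\mathbb{Z}$, $m\geq0$. A DGA
carries a derivation $\partial$ of degree $-1$ with $\partial^{2}=0$, and a
morphism is an algebra map which preserves degrees and commutes with
$\partial$. These conditions may all be checked on generators, since in
characteristic two the square of a derivation is a derivation.

Call a vertical line \emph{regular} if it contains no crossing or cusp. A
\emph{piece} $T$ is the part of a front between two regular lines, its
\emph{borders}. A border may miss the front, so whole fronts and half fronts
are pieces. Following \cite[Remark 1.2]{Sivek}, a piece is \emph{simple} if no
compact region bounded by the front and the borders has a right cusp in its
interior. A simple front is a simple piece.

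A \emph{strand} runs from a left cusp or the left border to a right cusp or
the right border, going straight through crossings. We fix a \emph{Maslov
potential} $\mu$: a function from strands to $\Gamma$ which is greater by $1$
on the upper strand of each cusp than on the lower one. The \emph{vertices} of
$T$ are its crossings and right cusps. We number the strands meeting the left
border $1,\dots,n$ from the top, and introduce symbols $\rho_{ij}$ for
$1\leq i<j\leq n$.

\begin{defn}\label{def:disk}
A \emph{disk} in $T$ is a region
\[
\{(x,z):x_{0}\leq x\leq x_{1},\ h_{-}(x)\leq z\leq h_{+}(x)\},\qquad x_{0}<x_{1},
\]
where $h_{\pm}$ are continuous and $h_{-}<h_{+}$ on $(x_{0},x_{1})$. The
graphs of $h_{\pm}$, called its upper and lower \emph{edges}, must lie in $T$,
and we require that:
\begin{enumerate}
\item[(1)] the left end is a left cusp or a segment of the left border;
\item[(2)] the right end is a vertex or a segment of a regular line;
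\item[(3)] at each \emph{corner}, that is, each crossing where an edge changes
strands, the disk fills only one quadrant;
\item[(4)] no right cusp lies in the interior.
\end{enumerate}
The \emph{word} of a disk consists of the corners on its upper edge from right
to left, then $\rho_{ij}$ if its left end is the segment of the border from
$i$ to $j$, and then the corners on its lower edge from left to right. The
empty word is $1$.
\end{defn}

\begin{defn}\label{def:algebra}
Let $DA(T)$ be the free algebra on the vertices of $T$ and the $\rho_{ij}$.
Set $|\rho_{ij}|=\mu(i)-\mu(j)-1$. For a vertex $c$ set $|c|=\mu(p)-\mu(q)$,
where $p$ and $q$ are the upper and lower strands entering $c$ from the left.
Define a derivation by
\[
\partial\rho_{ij}=\sum_{i<k<j}\rho_{ik}\rho_{kj},\qquad
\partial c=\delta_{c}+\sum_{\Delta}\mathrm{word}(\Delta).
\]
Here $\Delta$ ranges over the finitely many disks with right end $c$, and
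$\delta_{c}$ is $1$ for a right cusp and $0$ for a crossing.
\end{defn}

The algebras $Ch(K)$, $A(K^{A})$ and $D(K^{D})$ are $DA(K)$, $DA(K^{A})$ and
$DA(K^{D})$, and $I_{n}$ is the algebra of $n$ parallel strands. The
horizontal maps in the theorem are inclusions. The maps $w$ and $w'$ send
$\rho_{ij}$ to the sum of the words of the disks in $K^{A}$ which end on the
dividing line between its $i$th and $j$th points, and $w'$ fixes vertices.

\begin{rem}
Conditions (1)--(3) describe the admissible disks and half-disks of
\cite[Section 2.3]{Ng} and \cite{Sivek}. Only disks ending at a vertex or on
the right border are counted there, and in a simple piece these satisfy (4) by
definition. So for the simple pieces considered in \cite{Sivek}, our algebras
and maps are exactly the original ones. Condition (4) matters for the
auxiliary disks which end on other vertical lines. We make no further use of
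simplicity.
\end{rem}

\section{The bordered algebra from left to right}\label{sec:proof}

Fix a piece $T$. A small perturbation, which changes none of the algebras or
maps above, gives its crossings and cusps distinct $x$-coordinates.

\subsection{The matrix of a vertical line}

We index rows and columns by strands rather than by their heights, so that no
reordering is needed at a crossing.

\begin{defn}
For a regular line $x=t$, let $W_{t}$ be the square matrix over $DA(T)$
indexed by the strands meeting the line. Its $(i,j)$ entry is the sum of the
words of the disks which end on the line with upper edge on $i$ and lower edge
on $j$. On the left border we set $W_{t}=R$, where $R_{ij}=\rho_{ij}$ for
$i<j$ and $R_{ij}=0$ otherwise.
\end{defn}

The matrix is \emph{triangular}: its $(i,j)$ entry vanishes unless $i$ is
strictly above $j$. It changes only when the line passes a crossing or a cusp.
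At such a point let $p$ and $q$ be the two strands involved, with $p$ the
upper one (on the left side, in the case of a crossing). Write $E$ for the
matrix whose only nonzero entry is $E_{pq}=1$.

\begin{lem}\label{lem:rules}
Let $W$ and $W'$ be the matrices just to the left and right of a crossing or
cusp $c$. If $c$ is a vertex, then
\begin{equation}\label{eq:vertex}
\partial c=\delta_{c}+W_{pq}.
\end{equation}
Moreover
\begin{equation}\label{eq:rules}
W'=\begin{cases}
W\oplus\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right) & \text{at a left cusp,}\\[2pt]
W^{+}\oplus W^{-} & \text{at a right cusp,}\\[2pt]
UWU+W_{pq}E & \text{at a crossing.}
\end{cases}
\end{equation}
Here the $2\times2$ block is indexed by $(p,q)$, the matrices $W^{+}$ and
$W^{-}$ are the restrictions of $W$ to the strands passing above and below the
cusp, and $U=1+cE$.
\end{lem}

\begin{figure}[ht]
\centering
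\begin{tikzpicture}[scale=0.8]
\fill[gray!30] (-1,1)--(0,0)--(1,1)--cycle;
\draw[thick] (-1,1) node[left]{$p$}--(1,-1) node[right]{$p$};
\draw[thick] (-1,-1) node[left]{$q$}--(1,1) node[right]{$q$};
\node at (0.45,0) {$c$};
\node at (0,-1.6) {$W_{ip}\,c$};
\begin{scope}[xshift=5cm]
\fill[gray!30] (-1,-1)--(0,0)--(1,-1)--cycle;
\draw[thick] (-1,1) node[left]{$p$}--(1,-1) node[right]{$p$};
\draw[thick] (-1,-1) node[left]{$q$}--(1,1) node[right]{$q$};
\node at (0.45,0) {$c$};
\node at (0,-1.6) {$c\,W_{qj}$};
\end{scope}
\end{tikzpicture}
\caption{The two possible corners at $c$, and their contributions to
$W'_{iq}$ and $W'_{pj}$.}\label{fig:corners}
\end{figure}

\begin{proof}
The disks ending at a vertex $c$ are the continuations of those counted by
$W_{pq}$, which gives \eqref{eq:vertex}.

At a left cusp every existing disk continues in one way, and one new disk
begins, with word $1$. At a right cusp a disk with an edge on $p$ or $q$
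cannot continue, and neither can a disk with edges on opposite sides of the
cusp, by (4). The remaining disks are those counted by $W^{\pm}$, and each
continues in one way.

At a crossing no disk begins, and the disks between $p$ and $q$ cannot
continue because their edges meet. Every other disk has at most one edge
through $c$, and may continue without turning. Condition (3) allows just two
turns, shown in Figure \ref{fig:corners}: a lower edge may turn from $p$ onto
$q$, and an upper edge from $q$ onto $p$. These multiply the word by $c$ on
the right and on the left respectively. Thus for $i,j\notin\{p,q\}$ we have
\[
W'_{iq}=W_{iq}+W_{ip}\,c,\qquad W'_{pj}=W_{pj}+c\,W_{qj},\qquad W'_{pq}=0,
\]
and no other entry changes. Multiplying $W$ by $U$ on both sides performs the
first two operations. It fixes the $\{p,q\}$ block $W_{pq}E$, which the last
term of \eqref{eq:rules} then cancels.
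\end{proof}

\begin{example}
Take the trefoil front with two left cusps, one above the other, followed by
crossings $a,b,c$ of the middle two strands and then two right cusps. Number
the strands $1,\dots,4$ from the top as they leave the left cusps, where the
nonzero entries are $W_{12}=W_{34}=1$. The crossings have $(p,q)=(2,3)$,
$(3,2)$ and $(2,3)$. Between $b$ and $c$ we find
\[
W=\begin{pmatrix}0&1+ab&a&0\\0&0&0&a\\0&0&0&1+ba\\0&0&0&0\end{pmatrix},
\]
which is the table of values of $w$ in \cite[Section 2.2]{Sivek}. After $c$,
equation \eqref{eq:vertex} gives the differentials $1+a+c+abc$ and
$1+a+c+cba$ of the right cusps.
\end{example}

\subsection{The differential}

Say that a matrix indexed by strands has \emph{degree} $d$ if its $(i,j)$
entry is homogeneous of degree $\mu(i)-\mu(j)+d$ for all $i,j$. Degrees add
under multiplication, and $\partial$, applied to each entry, obeys the Leibniz
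rule.

\begin{defn}
A matrix $W$ is \emph{flat} if it has degree $-1$ and $\partial W=W^{2}$.
\end{defn}

\begin{prop}\label{prop:flat}
Every $W_{t}$ is flat, and $DA(T)$ is a DGA.
\end{prop}

\begin{proof}
We move from left to right, checking each generator as we reach it. The matrix
$R$ is flat by Definition \ref{def:algebra}. Hence $\partial$ lowers the
degree of each $\rho_{ij}$ by one, and $\partial^{2}R=R^{2}R+RR^{2}=0$.

Suppose that the matrix $W$ just to the left of a crossing or cusp $c$ is
flat. If $c$ is a vertex, then \eqref{eq:vertex} shows that $\partial c$ has
degree $|c|-1$; for the constant term, note that $|c|=1$ at a right cusp.
Since $W$ is triangular and no strand lies between $p$ and $q$, we also have
\[
\partial^{2}c=\partial W_{pq}=(W^{2})_{pq}=0.
\]

It remains to see that $W'$ is flat. At a left cusp the new block is flat,
because $\mu(p)-\mu(q)=1$ and both its square and its differential vanish. At
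a right cusp $W^{+}$ and $W^{-}$ are the first and last diagonal blocks of the
triangular matrix $W$. The corresponding blocks of $W^{2}$ are $(W^{\pm})^{2}$,
so $W^{\pm}$ are flat. In both cases $W'$ is a direct sum of flat matrices.

At a crossing put $N=W_{pq}E$, so that $W'=UWU+N$. This has degree $-1$, since
$U$ has degree $0$. By \eqref{eq:vertex} we have $\partial U=N$, and we just
saw that $\partial N=0$. From $E^{2}=0$ we get $U^{2}=1$, $UN=NU=N$ and
$N^{2}=0$. Therefore
\[
\partial W'=NWU+UW^{2}U+UWN=(UWU+N)^{2}=(W')^{2}.\qedhere
\]
\end{proof}

\subsection{The pushout square}

Let $S$ be a piece whose right border is the left border of $T$. Since a disk
lies to the left of its right end, $DA(S)$ is a sub-DGA of $DA(S\cup T)$, and
the pieces $S$ and $S\cup T$ assign the same matrix $V$ to this border. Define
an algebra map
\[
w:DA(T)\to DA(S\cup T)
\]
by fixing the vertices of $T$ and setting $w(R)=V$. For $S=K^{A}$ this is the
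map $w$ of the introduction if $T$ consists of parallel strands, and the map
$w'$ if $T=K^{D}$.

\begin{lem}\label{lem:w}
The map $w$ is a DGA morphism.
\end{lem}

\begin{proof}
Since $V$ is flat, $w$ preserves degrees and $w(\partial R)=V^{2}=\partial w(R)$.
Next, $w$ takes each matrix $W_{t}$ of $T$ to the matrix $W_{t}$ of $S\cup T$:
this holds on the left border of $T$ by definition, and it persists under the
rules \eqref{eq:rules} because $w$ fixes vertices. So \eqref{eq:vertex} gives
$w(\partial c)=\partial w(c)$ for each vertex $c$ of $T$.
\end{proof}

Now let $K_{1},K_{2},K_{3}$ be consecutive pieces of a front, and write
$K_{12}$, $K_{23}$ and $K_{123}$ for their unions. The last step is formal, as
it is in \cite{Sivek}.

\begin{thm}\label{thm:pushout}
The inclusions and the maps of Lemma \ref{lem:w}, with $S=K_{1}$, form a
pushout square of DGAs
\[
\xymatrix{DA(K_{2})\ar[r]\ar[d]_{w} & DA(K_{23})\ar[d]^{w'}\\
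DA(K_{12})\ar[r] & DA(K_{123}).}
\]
\end{thm}

\begin{proof}
Both composites fix the vertices of $K_{2}$ and send $R$ to $V$, so the square
commutes. Let $f:DA(K_{12})\to X$ and $g:DA(K_{23})\to X$ be DGA morphisms
with $fw=g$ on $DA(K_{2})$. In each row, the algebra on the right is obtained
from the one on the left by freely adjoining the vertices of $K_{3}$. Hence
there is exactly one map of graded algebras $\varphi:DA(K_{123})\to X$ which
extends $f$ and satisfies $\varphi w'=g$, namely the extension sending each
such vertex $c$ to $g(c)$. It commutes with $\partial$ on $DA(K_{12})$, and
also on the image of $w'$, since
\[
\varphi\partial w'=\varphi w'\partial=g\partial=\partial g=\partial\varphi w'.
\]
These two subalgebras generate $DA(K_{123})$, so $\varphi$ is a DGA morphism.
\end{proof}

Taking $K_{123}=K$, with $K_{2}$ a thin strip around the dividing line, gives
the theorem stated in the introduction.

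\begin{rem}
With condition (4) in force, the theorem holds for every regular line through
a simple front, even if the halves are not simple pieces. For such lines (4)
cannot be dropped. Take three left cusps, one above another, then a crossing
$a$ of the second and third strands and a crossing of the fourth and fifth.
Close the front with three right cusps, one above another, and cut it so that
only the middle right cusp is in $K^{A}$. Without (4) we would have
$w(\rho_{12})=a$, $w(\rho_{23})=1$ and $w(\rho_{13})=0$, and therefore
$w(\partial\rho_{13})=a\neq\partial w(\rho_{13})$. Condition (4) discards the
disk counted by $w(\rho_{23})$, which encloses the middle cusp.
\end{rem}

\end{document}
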